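\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SLOst}{SLO$^\ast$}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Faber-Krahn Inequalities for Trees by Counting Edges]
{Faber-Krahn Inequalities for Trees\\ by Counting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  B{\i}y{\i}ko\u{g}lu and Leydold showed that among all trees with a given
  degree sequence exactly one has lowest first Dirichlet eigenvalue, namely
  the spiral-like tree with increasing degrees. We give a short proof of this
  theorem, including uniqueness, in which no edge is ever moved. The
  inequality follows from one count of edges, and uniqueness from one
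  induction along the vertices. The same argument yields their results on
  trees with a lower bound on the degrees and on the comparison of degree
  sequences.
\end{abstract}

\maketitle

\section{Introduction}

By the classical Faber-Krahn inequality, balls minimize the first Dirichlet
eigenvalue among Euclidean domains of given volume. Friedman \cite{Friedman}
introduced graphs with boundary and asked for a discrete version. For regular
trees this question was answered by Pruss \cite{Pruss} and Leydold
\cite{Leydold97,Leydold02}. B{\i}y{\i}ko\u{g}lu and Leydold \cite{BL} then
removed the assumption of regularity. They proved that for every degree
sequence there is a unique extremal tree. It is grown breadth-first from a
root, with the smallest interior degrees used first.

Their proof transforms an arbitrary tree into the extremal one by a sequence
of edge switchings followed by a sequence of edge shiftings. The intermediate
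trees may have other degree sequences, and uniqueness requires a second pass
through both sequences together with lemmas on the eigenfunction and on
isomorphic subtrees. Local moves of this kind are also the basis of the
extension to supertrees by Wang and Hou \cite{WH} and of the recent work of
Lin, Liu and You \cite{LLY} on trees with given matching number.

In this article we compare an arbitrary tree with the extremal one directly.
When the vertices are sorted by the values of the eigenfunction, the Dirichlet
energy becomes a quadratic form in the gaps between consecutive values. Its
coefficients count edges, and the extremal tree minimizes all of them at once,
because a forest has fewer edges than vertices (Lemma~\ref{lem:count}). In the
case of equality the two trees share an eigenfunction, and this determines the
neighbors of one vertex after the other (Lemma~\ref{lem:equal}).

Several ingredients come from earlier work. Rearranging a function along a
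spiral-like ordering is due to Pruss \cite{Pruss}. The expansion into gaps is
the familiar layer-cake formula. The closest relative of
Lemma~\ref{lem:count} that we know is Steinerberger's derivation of the
P\'olya-Szeg\H{o} inequality on the infinite regular tree from isoperimetric
properties of level sets \cite{St}; see also the comparison tree of Gupta and
Steinerberger \cite{GS}. Renumbering vertices with equal values, and comparing
the eigenvalue equations of two trees at a vertex, are devices already used in
\cite{BL}. No result of these papers is needed in our proofs.

\section{The Dirichlet eigenvalue and the extremal trees}

All trees are finite and have at least three vertices. The leaves of a tree
$G(V,E)$ are its \emph{boundary vertices}. The other vertices are
\emph{interior} and form the set $V_0$. The \emph{first Dirichlet eigenvalue}
$\lambda(G)$ is the least eigenvalue of the principal submatrix of the graph
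Laplacian indexed by $V_0$. Equivalently,
\begin{equation}\label{eq:rayleigh}
  \lambda(G)=\min_f\frac{\En_G(f)}{\sum_{v\in V}f(v)^2},
  \qquad
  \En_G(f)=\sum_{vw\in E}\bigl(f(v)-f(w)\bigr)^2,
\end{equation}
where $f$ runs over the non-zero real functions on $V$ that vanish on the
boundary. A tree has the \emph{Faber-Krahn property} in a class of trees if it
minimizes $\lambda$ in that class.

We write the degree sequence of a tree with $n$ vertices, $k$ of them
interior, as $\pi=(d_0,\ldots,d_{n-1})$ with
\[
  2\le d_0\le\cdots\le d_{k-1},\qquad d_k=\cdots=d_{n-1}=1,\qquad
  \sum_i d_i=2(n-1),
\]
and we call every integer sequence of this form a \emph{tree sequence}. Let
$\T_\pi$ be the class of trees with degree sequence $\pi$. For $d\ge2$ let
$\T_d^{(n,k)}$ be the class of trees with $n$ vertices and $k$ interior
vertices, all of the latter having degree at least $d$. Classes of this second
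kind are always assumed to be non-empty.

\begin{definition}[\cite{BL}]
  A tree is an \emph{\SLOst-tree} if it has a root and a linear ordering
  $\prec$ of its vertices such that, whenever $v\prec w$,
  \begin{enumerate}
  \item[(S1)] $v$ is not farther from the root than $w$;
  \item[(S2)] all children of $v$ precede all children of $w$;
  \item[(S3)] if $v$ is a boundary vertex, then so is $w$;
  \item[(S4)] if $v$ and $w$ are interior, then $\deg v\le\deg w$.
  \end{enumerate}
\end{definition}

The main theorem of \cite{BL} and its companions read as follows.

\begin{thm}[\cite{BL}]\label{thm:seq}
  A tree has the Faber-Krahn property in $\T_\pi$ if and only if it is an
  \SLOst-tree. Up to isomorphism there is exactly one such tree.
\end{thm}

\begin{thm}[\cite{BL}]\label{thm:min}
  Up to isomorphism, the only tree with the Faber-Krahn property in
  $\T_d^{(n,k)}$ is the \SLOst-tree with degree sequence
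  \[
    \pi^\circ=(\underbrace{d,\ldots,d}_{k-1},d^\circ,1,\ldots,1),
    \qquad d^\circ=d+(n-2)-k(d-1).
  \]
\end{thm}

\begin{cor}[\cite{BL}]\label{cor:comet}
  Among all trees with $n$ vertices and $k$ interior vertices the only
  minimizer of $\lambda$ is the comet, i.e.\ a path with leaves attached to
  one of its ends.
\end{cor}

The theorem of Pruss \cite{Pruss} is the case $d_0=\cdots=d_{k-1}$ of
Theorem~\ref{thm:seq}.

We shall work with an explicit model of the \SLOst-tree. For a tree sequence
$\pi$ put
\[
  s_{-1}=0,\qquad s_a=d_0+\cdots+d_a-a\quad(0\le a<k).
\]
Let $T_\pi$ be the graph on $\{0,\ldots,n-1\}$ in which each $i<k$ is joined
to the block of vertices $s_{i-1}+1,\ldots,s_i$. We have $s_0=d_0$,
$s_i-s_{i-1}=d_i-1\ge1$ for $0<i<k$, and $s_{k-1}=n-1$. Hence the blocks
partition $\{1,\ldots,n-1\}$, and $s_{i-1}\ge i$. So every vertex $j\ge1$ has
exactly one smaller neighbor $u(j)$, and
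\begin{equation}\label{eq:parent}
  u(j)\le a\iff j\le s_a\qquad(0\le a<k).
\end{equation}
In particular $T_\pi$ is a tree with root $0$ and parent map $u$, and its
vertex $i$ has degree $d_i$.

\begin{lemma}\label{lem:model}
  Up to isomorphism, $T_\pi$ is the one and only \SLOst-tree in $\T_\pi$.
\end{lemma}
\begin{proof}
  The natural ordering of $T_\pi$ satisfies (S3) and (S4). As $u$ is
  non-decreasing, it satisfies (S2) and, by induction, (S1). Conversely,
  number an \SLOst-tree in $\T_\pi$ along its ordering. By (S1) the root is
  $0$. By (S3) and (S4) vertex $i$ has degree $d_i$, so it has $s_i-s_{i-1}$
  children if $i<k$. By (S2) these are $s_{i-1}+1,\ldots,s_i$.
\end{proof}

All the results above follow from a single comparison. Let $\pi$ and $\pi'$ be
tree sequences, not necessarily of the same length, with $k$ and $k'$ interior
degrees. We write $\pi\unlhd\pi'$ if
\[
  k\ge k'\qquad\text{and}\qquad
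  d_0+\cdots+d_a\le d'_0+\cdots+d'_a\quad(0\le a<k').
\]

\begin{thm}\label{thm:compare}
  If $\pi\unlhd\pi'$ and $G\in\T_{\pi'}$, then $\lambda(G)\ge\lambda(T_\pi)$,
  with equality if and only if $G$ is isomorphic to $T_\pi$.
\end{thm}

\section{Proofs of the Theorems}\label{sec:proofs}

We begin with the standard facts about the first eigenfunction.

\begin{proposition}\label{prop:basic}
  For every tree $G$ we have $\lambda(G)>0$, and the minimum in
  \eqref{eq:rayleigh} is attained by a non-negative function. Every
  non-negative minimizer $f$ is positive on $V_0$ and satisfies
  \begin{equation}\label{eq:eigen}
    \sum_{w\colon vw\in E}\bigl(f(v)-f(w)\bigr)=\lambda(G)f(v)
    \qquad(v\in V_0).
  \end{equation}
\end{proposition}
\begin{proof}
  A minimizer $f$ exists by compactness. It is not constant, so
  $\lambda(G)>0$, and $|f|$ is a minimizer too. Differentiating the quotient
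  with respect to $f(v)$ gives \eqref{eq:eigen}. If $f\ge0$ vanishes at an
  interior vertex, then by \eqref{eq:eigen} it vanishes at all its neighbors.
  As $V_0$ induces a connected subgraph, this would force $f=0$.
\end{proof}

For the next two lemmas let $\pi\unlhd\pi'$, $G\in\T_{\pi'}$ and $T=T_\pi$,
and fix a non-negative minimizer $f$ for $G$. Number the vertices of $G$ by
$0,1,2,\ldots$ so that $f(0)\ge f(1)\ge\cdots$. We call any such numbering
\emph{sorted}. The interior vertices are then $0,\ldots,k'-1$. Since
$d'_0,\ldots,d'_a$ are the $a+1$ smallest interior degrees of $G$, every
sorted numbering satisfies
\begin{equation}\label{eq:degrees}
  \deg_G(0)+\cdots+\deg_G(a)\ge d_0+\cdots+d_a\qquad(0\le a<k').
\end{equation}
Put $x_i=f(i)$ for $i<k'$ and $x_i=0$ for all $i\ge k'$. The sequence $x$ is
the same for all sorted numberings. We regard it as a function on both $G$ and
$T$. It has the same norm on both trees, and it vanishes on the boundary of
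$T$ because $k\ge k'$.

\begin{lemma}[Counting]\label{lem:count}
  $\En_G(x)\ge\En_T(x)$.
\end{lemma}
\begin{proof}
  Let $\delta_a=x_a-x_{a+1}\ge0$, so that $\delta_a=0$ for $a\ge k'$. For
  $i<j$ we have $x_i-x_j=\sum_{i\le a<j}\delta_a$. Squaring, and summing over
  the edges of $H\in\{G,T\}$, we get
  \begin{equation}\label{eq:gaps}
    \En_H(x)=\sum_{0\le a,b<k'}N_H(a,b)\,\delta_a\delta_b,
  \end{equation}
  where for $a\le b$ the coefficient $N_H(a,b)=N_H(b,a)$ is the number of
  edges $ij$ of $H$ with $i\le a$ and $j>b$.

  Fix $a\le b<k'$. As $G$ has no cycle, at most $a$ of its edges lie inside
  $\{0,\ldots,a\}$. So by \eqref{eq:degrees} at least $d_0+\cdots+d_a-a=s_a$
  edges of $G$ meet this set. At most $b$ of them lie inside
  $\{0,\ldots,b\}$, and the others are counted by $N_G(a,b)$. In $T$, by
  \eqref{eq:parent}, the edges counted are those from $u(j)$ to $j$ with
  $b<j\le s_a$. Therefore
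  \[
    N_G(a,b)\ge\max(s_a-b,0)=N_T(a,b).\qedhere
  \]
\end{proof}

By \eqref{eq:rayleigh} we obtain the Faber-Krahn inequality
\begin{equation}\label{eq:FK}
  \lambda(G)=\frac{\En_G(x)}{\sum_i x_i^2}
  \ge\frac{\En_T(x)}{\sum_i x_i^2}\ge\lambda(T).
\end{equation}

\begin{lemma}[Equality]\label{lem:equal}
  If $\lambda(G)=\lambda(T)$, then $G=T$ for some sorted numbering of $G$.
\end{lemma}
\begin{proof}
  By \eqref{eq:FK}, $x$ is a minimizer for $T$ as well. By
  Proposition~\ref{prop:basic} it is positive on the interior of $T$, so
  $k=k'$, and it satisfies \eqref{eq:eigen} in both trees with the same
  eigenvalue $\lambda>0$.

  Let $0\le i<k$ and suppose that, in some sorted numbering, each vertex less
  than $i$ has the same neighbors in $G$ as in $T$. We show how to include
  the vertex $i$. Put $s=s_{i-1}\ge i$. By \eqref{eq:parent}, $G$ contains
  the subtree of $T$ on $\{0,\ldots,s\}$, and having no cycle it has no other
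  edge inside this set. So in both trees the only neighbor of $i$ in
  $\{0,\ldots,s\}$ is $u(i)$, or there is none if $i=0$. Let the remaining
  neighbors of $i$ be
  \[
    s+1,\ldots,s+r\ \text{ in }T,\qquad c_1<\cdots<c_q\ \text{ in }G.
  \]
  Then $c_t\ge s+t$. Moreover $q\ge r$, by \eqref{eq:degrees} with $a=i$,
  since the vertices less than $i$ have equal degrees in both trees.

  For $j>s$ the numbers $y_j=x_i-x_j$ are non-negative and non-decreasing in
  $j$. The two equations \eqref{eq:eigen} at the vertex $i$ give
  \begin{equation}\label{eq:flux}
    \sum_{t=1}^{q}y_{c_t}=\sum_{t=1}^{r}y_{s+t}
    =\lambda x_i+(x_{u(i)}-x_i)>0,
  \end{equation}
  where the term in parentheses is absent if $i=0$. Hence the largest summand
  $y_{c_q}$ of the first sum is positive. As $y_{c_t}\ge y_{s+t}$ for
  $t\le r$, the two sums can be equal only if $q=r$ and $x_{c_t}=x_{s+t}$ for
  all $t$. Thus, by permuting numbers greater than $s$ among vertices of $G$
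  with equal values of $f$, we can arrange that $c_t=s+t$ for all $t$. The
  numbering remains sorted and the neighbors of the vertices less than $i$
  keep their numbers. Now $i$, too, has the same neighbors in both trees.

  By induction we reach a numbering in which this holds for all interior
  vertices. Every edge has an interior end, so $G=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
  This is \eqref{eq:FK} together with Lemma~\ref{lem:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
  Take $\pi'=\pi$ in Theorem~\ref{thm:compare} and use Lemma~\ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
  Let $\pi'$ be the degree sequence of a tree in $\T_d^{(n,k)}$. Its interior
  degrees are at least $d$ and have sum $n+k-2=(k-1)d+d^\circ$. Hence
  $d^\circ\ge d$, $T_{\pi^\circ}\in\T_d^{(n,k)}$ and $\pi^\circ\unlhd\pi'$.
  Apply Theorem~\ref{thm:compare} and Lemma~\ref{lem:model}.
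\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comet}]
  Take $d=2$ in Theorem~\ref{thm:min}. In $T_{\pi^\circ}$ only the vertex
  $k-1$ can have degree greater than $2$, and all its children are leaves.
\end{proof}

\section{Further Consequences}

The remaining theorems of \cite{BL} are also instances of
Theorem~\ref{thm:compare}. Let $\T_d^{(n,\cdot)}$ and $\T_d^{(\cdot,k)}$ be
the unions of the classes $\T_d^{(n,k)}$ over all $k$ and over all $n$,
respectively.

\begin{thm}[\cite{BL}]
  Up to isomorphism, the only tree with the Faber-Krahn property
  \begin{enumerate}
  \item[(i)] in $\T_d^{(n,\cdot)}$ is the tree of Theorem~\ref{thm:min} with
    $k=\lfloor(n-2)/(d-1)\rfloor$;
  \item[(ii)] in $\T_d^{(\cdot,k)}$ is the \SLOst-tree whose $k$ interior
    vertices all have degree $d$.
  \end{enumerate}
  For $d=2$ both trees are paths.
\end{thm}
\begin{proof}
  Let $\pi'$ be the degree sequence of a member of the class. In (i) we have
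  $n-2=\sum_{i<k'}(d'_i-1)\ge k'(d-1)$, so $k'\le k$. If $k'=k$ we have seen
  that $\pi^\circ\unlhd\pi'$. If $k'<k$ this holds because the first $k'$
  entries of $\pi^\circ$ equal $d$. In (ii) the required relation is
  immediate. Apply Theorem~\ref{thm:compare}.
\end{proof}

For sequences of the same length $n$, the order $\unlhd$ is defined in
\cite{BL} by requiring the inequality between partial sums for all $a<n$. This
agrees with our definition, since $d_0+\cdots+d_a\le n-1+a$ with equality
exactly for $a\ge k-1$. So Theorem~\ref{thm:compare} contains the comparison
of degree sequences in \cite{BL}: if $\pi\unlhd\pi'$ and $\pi\ne\pi'$, then
$\lambda(T_\pi)<\lambda(T_{\pi'})$. (In the last theorem of the 2003 preprint
the two sides of this inequality are interchanged.)

Finally, the exponent $2$ plays no role in the argument. For $1<p<\infty$
define $\lambda_p(G)$ as in \eqref{eq:rayleigh}, with $|\cdot|^p$ in place of
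both squares.

\begin{thm}
  Theorem~\ref{thm:compare}, and hence each of its consequences above, holds
  for $\lambda_p$.
\end{thm}
\begin{proof}
  Let $\psi(t)=|t|^{p-1}\operatorname{sgn}t$ and $\varphi(t)=\max(t,0)^p$.
  Proposition~\ref{prop:basic} holds with the same proof when
  \eqref{eq:eigen} is replaced by
  $\sum_w\psi(f(v)-f(w))=\lambda_p(G)\,\psi(f(v))$. In \eqref{eq:gaps} replace
  $\delta_a\delta_b$ by
  \[
    \varphi(x_a-x_{b+1})-\varphi(x_{a+1}-x_{b+1})
    -\varphi(x_a-x_b)+\varphi(x_{a+1}-x_b).
  \]
  This number is non-negative because $\varphi$ is convex, it vanishes unless
  $a,b<k'$, and its sum over $i\le a,b<j$ telescopes to $(x_i-x_j)^p$. So
  Lemma~\ref{lem:count} remains true. In Lemma~\ref{lem:equal} take
  $y_j=\psi(x_i-x_j)$. The common value in \eqref{eq:flux} becomes
  $\lambda_p(G)\,\psi(x_i)+\psi(x_{u(i)}-x_i)>0$, and the rest is unchanged.
\end{proof}

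\end{document}
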